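\documentclass[10pt,a4paper,twoside]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\proofsubsection}[1]{\par\smallskip\noindent{\sl #1.}}
\newcommand{\gB}{\mathfrak{B}}
\newcommand{\gM}{\mathfrak{M}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}

\title[A short proof of the Ramar\'e--Viswanadham bound]{A short proof of the
Ramar\'e--Viswanadham bound for the trigonometric polynomial on sums of two squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11L07, Secondary: 11N25, 11P55}
\keywords{Sums of two squares, Trigonometric polynomial, Convolution identity}

\begin{document}

\begin{abstract}
Write $S(\alpha;N)$ for the sum of $e(n\alpha)$ over the odd $n\le N$ that are
sums of two coprime squares. We give a short proof that
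\[
\frac{S(\alpha;N)}{N/\sqrt{\log N}}\ll_{A,A'}
\frac1{\varphi(q)}+\sqrt{\frac qN}(\log N)^{7/2}+\frac1{(\log N)^A}
\]
whenever $(a,q)=1$ and $|q\alpha-a|\le(\log N)^{A'}/N$, the constant being
effective for $A<1$. Ramar\'e and Viswanadham obtained this with the exponent~$7$
in place of~$7/2$, effectively for $A<1/2$. One convolution identity handles the
large denominators, and the prime number theorem for progressions handles the
small ones. Their ternary additive theorem then follows, with a smaller error
term, from Parseval's formula.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction and results}

The estimate of I.M.~Vinogradov \cite{Vi} for $\sum_{p\le N}e(p\alpha)$ was first
obtained, in 1937, by rearranging the sieve of Eratosthenes into linear and
bilinear sums. Forty years later, R.C.~Vaughan \cite{Va} reduced this
rearrangement to a single identity between Dirichlet series. For sums of two
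squares, the first of these two stages was carried out by O.~Ramar\'e \&
G.K.~Viswanadham in~\cite{RV}. They use the combinatorial sieve for want of a
convenient identity, and their decomposition serves again in the
sequel~\cite{MR} by E.~Malavika \& O.~Ramar\'e. The present note carries out the
second stage. It also replaces their study of small denominators by a direct
reduction to the primes.

An odd integer is a sum of two coprime squares exactly when it is positive and
all its prime factors are $\equiv1[4]$. We call $\gB$ the set of these integers
and $b$ its characteristic function, which is completely multiplicative. For
$N\ge3$, we put
\[
L=\log N,\qquad S(\alpha;N)=\sum_{n\le N}b(n)e(n\alpha),\qquad B(N)=S(0;N).
\]
The theorem of E.~Landau \cite{La}, in the form given by the Selberg--Delange
method \cite[Chapter~II.5]{Te}, reads
\begin{equation}\label{Landau}
B(N)=\frac{CN}{\sqrt L}\bigl(1+\Ocal(1/L)\bigr),\qquad
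C=\frac1{2\sqrt2}\prod_{p\equiv3[4]}(1-p^{-2})^{1/2}.
\end{equation}

\subsubsection*{The bound for the trigonometric polynomial}

\begin{thm}\label{Main}
Let $A,A'\ge0$. When $(a,q)=1$ and $|q\alpha-a|\le L^{A'}/N$, we have
\[
\frac{S(\alpha;N)}{N/\sqrt L}\ll_{A,A'}
\frac1{\varphi(q)}+\sqrt{\frac qN}\,L^{7/2}+\frac1{L^A}.
\]
For $A<1$, the implied constant is effective.
\end{thm}

Sections~\ref{SecId} to~\ref{SecMain} contain the proof. The statement includes
Theorem~1.5 of~\cite{RV} and the version given in the abstract of that paper.
Both have $L^7$ in place of $L^{7/2}$ and are effective for $A<1/2$.

\subsubsection*{The ternary additive problem}
Let $P_{4;3}(K)$ be the product of the primes $p<K$ with $p\equiv3[4]$.

\begin{thm}\label{Add}
Let $N\equiv3[4]$, $2\le K\le\log\log N$ and $M=P_{4;3}(K)$. Uniformly over all
subsets $\mathcal B_1$ and $\mathcal B_2$ of~$\gB$, we have
\[
\sum_{\substack{n+b_1+b_2=N\\ b_1\in\mathcal B_1,\ b_2\in\mathcal B_2}}b(n)
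=\frac{4CM}{\varphi(M)\sqrt L}
\sum_{\substack{b_1\in\mathcal B_1,\ b_2\in\mathcal B_2\\ b_1+b_2\le N\\
(N-b_1-b_2,M)=1}}1
+\Ocal\biggl(\frac{N^2\log K}{KL^{3/2}}\biggr).
\]
\end{thm}

We deduce this in Section~\ref{SecAdd}. It is Theorem~1.6 of~\cite{RV}, with
$(\log K)/K$ in place of $1/\sqrt K$. The leading constant is printed there as
$\sqrt2\prod_{p\equiv3[4]}(1-p^{-2})^{-1/2}$; the exponent should be $+1/2$,
which gives our~$4C$.

\subsubsection*{The two proofs compared}
The argument of~\cite{RV} has three ranges of~$q$. Large denominators require two
sieve decompositions and a separation of variables by Fourier integrals. Small
ones require the character sum estimates of G.J.~Rieger~\cite{Ri} and the short
interval theorem of Z.~Cui \& J.~Wu~\cite{CW}. An intermediate range, needed for
effectivity, requires a further bilinear estimate and two upper bound sieves. The
additive theorem also calls on the restriction theory of B.~Green \&
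T.~Tao~\cite{GT}.

We use none of these tools. For large $q$, we use that $b*b$ is, up to a factor
supported on the squares, the convolution of the two characters modulo~$4$. One
step of Newton's iteration for the square root then splits $b$ into a linear part
and a bilinear part. For small $q$, we take a large prime factor out of $n$ and
sum over it first. The resulting main term has a nearly constant density, whose
value can be read off at $\alpha=0$.

The sieve method of~\cite{RV} applies to more general sifted sets, and it gives
$N^{5/6}$ where our Lemma~\ref{Large} has $N^{7/8}$. We recover neither feature;
the two theorems above do not depend on them.

\subsubsection*{Origin of the ideas}
A decomposition of Vaughan's type for $\zeta(s)^{1/2}$ is given by
H.L.~Montgomery \& R.C.~Vaughan in \cite[\S17.2.1, Exercise~9]{MV2}, which we
know through the account of N.~Robles~\cite{Ro}. Longer identities for rational
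powers of $\zeta$ are found in~\cite{Ro}, and earlier in the paper~\cite{DT} of
S.~Drappeau \& B.~Topacogullari, who also treat a divisor problem for sums of two
squares. Lemma~\ref{Id} belongs to this family, and we claim no novelty for its
algebra.

The weight used in Section~\ref{SecSmall} is that of Ramar\'e's identity, see
\cite[\S17.3]{FI}. In~\cite{RV} it is attached to the sifting primes, while we
attach it to the prime factors of the elements of~$\gB$. H.~Gou~\cite{Go} uses it
in a similar way for general bounded multiplicative functions. His bound, like
the one of~\cite{MV77}, contains a term $N/\log N$, and so stops at $A=1/2$. The
reduction to Ramanujan sums and the local model of Section~\ref{SecAdd} are
already in~\cite{RV}. Lemma~\ref{Energy} combines the inequality behind
H.L.~Montgomery's sieve~\cite{Mo} with a device of E.~Bombieri \&
H.~Davenport~\cite{BD}; see also the paper~\cite{RR} of O.~Ramar\'e \&
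I.Z.~Ruzsa.

\subsubsection*{Notation and classical inputs}
We write $\tau$ for the divisor function, $\|x\|$ for the distance from $x$ to
$\mathbb Z$, and $c_q(n)=\sum_{d|(q,n)}d\mu(q/d)$ for the Ramanujan sum. The
characters modulo~$4$ are $\chi_0$ (principal) and $\chi_4$. We use freely the
bounds $\tau(n)\ll_\varepsilon n^\varepsilon$ and
$n/\varphi(n)\ll\log\log3n$, and, for $x\ge2$ and $r\in\{1,3\}$,
\[
\sum_{n\le x}\tau(n)^2\ll x(\log x)^3,\qquad \prod_{p\le x}p\le4^x,\qquad
\prod_{\substack{p\le x\\ p\equiv r[4]}}\Bigl(1-\frac1p\Bigr)^{-1}\ll\sqrt{\log x}.
\]
Of \eqref{Landau}, Theorem~\ref{Main} needs only the elementary and effective
bound $B(N)\ll N/\sqrt L$.

Our other inputs are in \cite[\S\S11.2--11.3]{MV1}. The Siegel--Walfisz theorem
states that, for an absolute $c>0$, for $k\le(\log x)^D$ and $(r,k)=1$,
\begin{equation}\label{SW}
\sum_{\substack{p\le x\\ p\equiv r[k]}}1
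=\frac1{\varphi(k)}\int_2^x\frac{dt}{\log t}
+\Ocal_D\bigl(xe^{-c\sqrt{\log x}}\bigr).
\end{equation}
Page's theorem states that \eqref{SW} holds with effective constants after one
change: if $k$ has an exceptional character $\psi$, with real zero $\sigma$, then
the integrand is to be multiplied by $1-\psi(r)t^{\sigma-1}$. Such a zero
satisfies the effective bound
\begin{equation}\label{zero}
1-\sigma\gg k^{-1/2}(\log k)^{-2}.
\end{equation}
All our estimates are trivial for bounded $N$, so we take $N$ large throughout.

\section{A square root identity}\label{SecId}

Comparing Euler factors, we see that
\[
\biggl(\sum_{n\ge1}\frac{b(n)}{n^s}\biggr)^2
=L(s,\chi_0)L(s,\chi_4)\prod_{p\equiv3[4]}(1-p^{-2s}).
\]
(The residue at $s=1$ is $\pi C^2$, in agreement with \eqref{Landau}.) Thus
$b*b=h*\chi_0*\chi_4$, where $|h|\le1$ and $h$ is supported on squares whose
prime factors are all $\equiv3[4]$.

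\begin{lem}\label{Id}
Let $U\ge1$, $b_0=b\one_{[1,U]}$ and $\lambda=\mu b_0$. We have
\begin{equation}\label{identity}
2b=(2b_0-\lambda*b_0*b_0)+g*\chi_0*\chi_4+f*(b-b_0),
\end{equation}
where $|g|\le1$ and $g$ is supported on integers $uv^2$ with $u\le U$, while
$|f|\le2\tau$ and $f$ vanishes on $[1,U]$.
\end{lem}

\begin{proof}
Take $g=\lambda*h$ and $f=2\delta-\lambda*(b+b_0)$, where $\delta$ is the unit
for convolution. Then $f*(b-b_0)=2b-2b_0-\lambda*b*b+\lambda*b_0*b_0$, which is
\eqref{identity}. As $\lambda$ and $h$ involve disjoint sets of primes, each
value of $g$ has at most one non-zero term. Finally, for $n\le U$, both
$(\lambda*b)(n)$ and $(\lambda*b_0)(n)$ equal $b(n)\sum_{d|n}\mu(d)=\delta(n)$.
\end{proof}

\section{The trigonometric polynomial for large denominators}

\begin{lem}\label{Large}
When $q\le N$, $(a,q)=1$ and $|q\alpha-a|\le\frac18N^{-3/4}$, we have, with an
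effective constant,
\[
S(\alpha;N)\ll\Bigl(\frac N{\sqrt q}+N^{7/8}+\sqrt{qN}\Bigr)L^3.
\]
\end{lem}

\begin{proof}
Put $U=N^{1/4}$, $T=N^{3/4}$ and $\Delta=(N/q+T+q)L$. It is enough to obtain the
bound $L^{5/2}\sqrt{N\Delta}$. For $t\le4T$ we have $|t\alpha-ta/q|\le1/(2q)$, so
that $\|t\alpha\|\ge\frac12\|ta/q\|$. It follows that
\begin{equation}\label{min}
\sum_{t\le4T}\min\Bigl(\frac Nt,\frac1{\|t\alpha\|}\Bigr)\ll\Delta,
\end{equation}
since the multiples of $q$ contribute $\Ocal(NL/q)$, and the other $t$ contribute
$\Ocal(qL)$ in each block of $q$ consecutive integers.

We multiply \eqref{identity} by $e(n\alpha)$ and sum over $n\le N$. The first
bracket contributes $\Ocal(U^3)=\Ocal(T)$.

\proofsubsection{Linear part}
This is $\sum_{dk\ell\le N}g(d)\chi_0(k)\chi_4(\ell)e(dk\ell\alpha)$. The terms
with $d>U^2$ contribute
\[
\ll\sum_{u\le U}\sum_{v>\sqrt U}\frac{NL}{uv^2}\ll N^{7/8}L^2.
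\]
In the other terms, we fix $d$ and the smaller of $k$ and $\ell$ (say $k$ in case
of a tie). Their product $t$ is at most $\sqrt{dN}\le T$, and each $t$ arises at
most $2\tau(t)$ times. The remaining variable runs over an interval inside
$[1,N/t]$, and in each class modulo~$4$ it gives a geometric sum of ratio
$e(4t\alpha)$. By Cauchy's inequality and \eqref{min}, the total is
\[
\ll\sum_{t\le T}\tau(t)\min\Bigl(\frac Nt,\frac1{\|4t\alpha\|}\Bigr)
\ll\biggl(\sum_{t\le T}\tau(t)^2\frac Nt\biggr)^{1/2}\Delta^{1/2}
\ll L^2\sqrt{N\Delta}.
\]

\proofsubsection{Bilinear part}
This is the sum of $f(k)b(\ell)e(k\ell\alpha)$ over $k,\ell>U$ with $k\ell\le N$.
We cut it into $\Ocal(L)$ pieces $\Sigma_V$ in which $V<k\le2V$, where
$U\le V\le T$. We apply Cauchy's inequality in $k$ and expand the square. For
given $\ell$ and $\ell'$, the variable $k$ runs over an interval, whence
\begin{align*}
|\Sigma_V|^2
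&\ll VL^3\sum_{\ell,\ell'\le N/V}\min\Bigl(V,\frac1{\|(\ell-\ell')\alpha\|}\Bigr)\\
&\ll NL^3\biggl(V+\sum_{t\le N/V}\min\Bigl(\frac Nt,\frac1{\|t\alpha\|}\Bigr)\biggr)
\ll NL^3\Delta
\end{align*}
by \eqref{min}, as $V$ and $N/V$ are at most $T$. The pieces therefore add up to
$\Ocal(L^{5/2}\sqrt{N\Delta})$.
\end{proof}

\section{The trigonometric polynomial for small denominators}\label{SecSmall}

Let $(a,q)=1$. We write $q=q_2q_*$, with $q_2$ a power of~$2$ and $q_*$ odd, and
$a/q\equiv a_2/q_2+a_*/q_*$ modulo~$1$. We put $\theta=e(a_2/q_2)$ when $q_2|4$,
and $\theta=0$ otherwise. Let $\mathcal R$ be the set of the $\varphi(4q)/2$
invertible classes modulo~$4q$ that are $\equiv1[4]$. By the Chinese remainder
theorem,
\begin{equation}\label{CRT}
\frac2{\varphi(4q)}\sum_{r\in\mathcal R}e(rma/q)
=\theta\,\frac{c_{q_*}(m)}{\varphi(q_*)}\qquad\text{when $m\equiv1[4]$.}
\end{equation}
Note that $|\theta|/\varphi(q_*)\le2/\varphi(q)$. Our main term has the
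coefficient
\begin{equation}\label{gamma}
\gamma(a/q)=\frac{\theta}{\varphi(q_*)}\sum_{d|q_*}\mu(q_*/d)b(d).
\end{equation}
The sum over $d$ equals $\prod_{p^j\|q_*}(b(p^j)-b(p^{j-1}))$. This is $\mu(q_*)$
when $q_*$ is a product of distinct primes $\equiv3[4]$, and $0$ otherwise. In
particular $|\gamma(a/q)|\le2/\varphi(q)$.

\begin{lem}\label{Small}
Let $A\ge0$ and $D\ge1$. When $q\le L^D$, $(a,q)=1$ and $|\beta|\le L^D/N$, we
have
\[
S\Bigl(\frac aq+\beta;N\Bigr)
=\gamma(a/q)\frac{B(N)}N\int_0^Ne(u\beta)\,du
+\Ocal_{A,D}\biggl(\frac N{\varphi(q)L^{3/4}}+\frac N{L^{A+1/2}}\biggr).
\]
For $A<1$, the implied constant is effective.
\end{lem}

\begin{proof}
Put $\alpha=a/q+\beta$ and $y=\exp(L^{1-\eta})$, where $\eta=(1-A)/12$ if $A<1$
and $\eta=1/12$ otherwise. As $N$ is large, $4q\le(\log y)^{2D}<y$. We call
\emph{negligible} any quantity that is $\Ocal_{A,D}(NL^{-A-1/2})$.

\proofsubsection{Taking out a prime}
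Let
\[
\rho(m)=\frac{b(m)}{1+\#\{p>y:\ p|m\}}.
\]
The sum $\sum_{mp=n,\,p>y}\rho(m)b(p)$ always lies in $[0,1]$. It equals $b(n)$
unless $n$ has a repeated prime factor $>y$, or has no prime factor $>y$. There
are $\Ocal(N/y)$ integers $n\le N$ of the first kind. By Rankin's trick with
$\varepsilon=1/\log y$, those of the second kind number at most
$N^{1-\varepsilon}\prod_{p\le y}(1-p^{\varepsilon-1})^{-1}\ll NL^3e^{-L^\eta}$.
Up to a negligible error, $S(\alpha;N)$ is therefore
\[
\sum_{m\le N/y}\rho(m)\sum_{\substack{y<p\le N/m\\ p\equiv1[4]}}e(mp\alpha).
\]

\proofsubsection{Summing over the prime}
Only $m\equiv1[4]$ contribute. We split $p$ into classes modulo~$4q$, and use
\eqref{SW}, partial summation and \eqref{CRT}. The inner sum becomes
\[
\theta\,\frac{c_{q_*}(m)}{2\varphi(q_*)}\int_y^{N/m}\frac{e(mt\beta)}{\log t}\,dt
+\Ocal_D\Bigl(q(1+N|\beta|)\frac Nm e^{-c\sqrt{\log y}}\Bigr),
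\]
and the error terms have a negligible sum. We now insert
$c_{q_*}(m)=\sum_{d|(q_*,m)}d\mu(q_*/d)$, write $dm$ for $m$, and change the
variable to $u=dmt$. Since $d<y$, we have $\rho(dm)=b(d)\rho(m)$. Up to a
negligible error, $S(\alpha;N)$ is thus equal to
\begin{equation}\label{withw}
\frac\theta{\varphi(q_*)}\sum_{d|q_*}\mu(q_*/d)b(d)\int_0^Nw(u/d)e(u\beta)\,du,
\qquad
w(x)=\sum_{m\le x/y}\frac{\rho(m)}{2m\log(x/m)}.
\end{equation}
The function $w$ does not depend on $a$, $q$ or $\beta$.

\proofsubsection{The function $w$ is nearly constant}
For $0<x\le N$, the bounds $0\le\rho\le1$ give
\[
|w(N)-w(x)|\le\sum_{x/y<m\le N/y}\frac1{m\log y}
+\sum_{m\le x/y}\frac{\log(N/x)}{m(\log y)^2}
\ll\frac{1+\log(N/x)}{L^{5/6}}.
\]
Hence $\int_0^N|w(u/d)-w(N)|\,du\ll NL^{-5/6}\log2d$. We may therefore replace
$w(u/d)$ by $w(N)$ in \eqref{withw}. Since $\tau(q)\log2q\ll_DL^{1/12}$, this
yields
\[
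S(\alpha;N)=\gamma(a/q)\,w(N)\int_0^Ne(u\beta)\,du
+\Ocal_{A,D}\biggl(\frac N{\varphi(q)L^{3/4}}+\frac N{L^{A+1/2}}\biggr).
\]
The case $q=1$, $\beta=0$ of this formula shows that
$w(N)=B(N)/N+\Ocal_{A,D}(L^{-3/4}+L^{-A-1/2})$. As
$|\gamma(a/q)|\le2/\varphi(q)$, the estimate of the lemma follows.

\proofsubsection{Effectivity}
Only the use of \eqref{SW} was ineffective. When $A<1$, we use Page's theorem
instead. If $k=4q$ has an exceptional character $\psi$, this adds to
\eqref{withw} a term of modulus at most
\[
E=\frac{Ny^{\sigma-1}}{\varphi(k)\log y}\sum_{m\le N}\frac{b(m)}m
\biggl|\sum_{r\in\mathcal R}\psi(r)e(rma/q)\biggr|.
\]
The inner sum is the mean of the two Gauss sums
$G(n)=\sum_{r\bmod k}\xi(r)e(rn/k)$ with $\xi\in\{\psi,\psi\chi_4\}$ and $n=4ma$.
Since $|G(n)|$ depends only on $(n,k)$, Parseval's formula gives
$\varphi(k/(n,k))|G(n)|^2\le k\varphi(k)$, and so $|G(n)|^2\le k\,(n,k)$. The
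inner sum is thus $\ll\sqrt{q\,(m,q)}$. Next, by Mertens' bound and by
\eqref{zero} respectively,
\begin{gather*}
\sum_{m\le N}\frac{b(m)\sqrt{(m,q)}}m
\le\sum_{d|q}\frac1{\sqrt d}\sum_{m\le N}\frac{b(m)}m\ll\tau(q)\sqrt L,\\
y^{\sigma-1}\le\frac1{(1-\sigma)\log y}\ll\frac{\sqrt q(\log4q)^2}{\log y}.
\end{gather*}
We conclude that, with effective constants,
\[
E\ll\frac{N\sqrt L}{(\log y)^2}\cdot\frac{q\,\tau(q)(\log4q)^2}{\varphi(q)}
\ll_{A,D}NL^{3\eta-3/2}.
\]
This is negligible because $3\eta\le1-A$.
\end{proof}

The recent preprint~\cite{OA} of OpenAI excludes Landau--Siegel zeros; see also
the proofs by B.~Kerr~\cite{Ke} and, with an explicit constant, by
V.Z.~Guo~\cite{Gu}. That result makes \eqref{SW} effective as it stands. It
allows one to skip the last step above, and it makes Theorem~\ref{Main} effective
for every~$A$. None of our statements depends on it.

\section{Joining the two ranges. Proof of Theorem~\ref{Main}}\label{SecMain}

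\begin{proof}[Proof of Theorem~\ref{Main}]
Put $D=\max(A',2A+7)$. When $q\le L^D$, we apply Lemma~\ref{Small}, whose main
term is at most $2B(N)/\varphi(q)$ in modulus. When $L^D<q\le N$,
Lemma~\ref{Large} gives
\[
\frac{S(\alpha;N)}{N/\sqrt L}\ll\Bigl(L^{-D/2}+N^{-1/8}+\sqrt{q/N}\Bigr)L^{7/2}
\ll_A L^{-A}+\sqrt{q/N}\,L^{7/2}.
\]
When $q>N$, the bound $|S(\alpha;N)|\le B(N)$ suffices. For $A<1$, all the
constants are effective.
\end{proof}

\section{The additive problem. Proof of Theorem~\ref{Add}}\label{SecAdd}

For $i\in\{1,2\}$, let $S_i(\alpha)$ be the sum of $e(n\alpha)$ over the
$n\le N$ in $\mathcal B_i$. Let $\gM(R)$ be the set of points of
$\mathbb R/\mathbb Z$ that lie within $L^{10}/N$ of a rational with denominator
at most~$R$. The next lemma takes the place of the restriction estimate.

\begin{lem}\label{Energy}
For $2\le R\le2L^{10}$, we have
$\displaystyle\int_{\gM(R)}|S_i(\alpha)|^2d\alpha\ll\frac NL\sqrt{\log R}$.
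\end{lem}

\begin{proof}
Let $\mathcal P$ be the set of primes $p>R$ with $p\equiv3[4]$, and let $d$ run
over the squarefree integers up to $N^{1/4}$ that are composed of such primes.
For $n\in\gB$ we have $c_d(n)=\mu(d)$. Hence
$\mu(d)S_i(\alpha)=\sum_rS_i(\alpha+r/d)$, where $r$ runs over the invertible
classes modulo~$d$, and Cauchy's inequality gives
\[
\frac{|S_i(\alpha)|^2}{\varphi(d)}\le\sum_r|S_i(\alpha+r/d)|^2.
\]
Every $d$ is prime to every $q\le R$, so the point $a/q+r/d$ determines $r/d$
modulo~$1$. Two distinct points of this form are at least
$R^{-2}N^{-1/2}>2L^{10}/N$ apart. The translates $\gM(R)+r/d$ are therefore
disjoint, and Parseval's formula yields
\[
\sum_d\frac1{\varphi(d)}\int_{\gM(R)}|S_i(\alpha)|^2d\alpha
\le\int_0^1|S_i(\alpha)|^2d\alpha\le B(N).
\]
Finally, $1/\varphi(d)$ is the sum of $1/n$ over the integers $n$ having the same
prime factors as~$d$. Consequently
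\[
\sum_d\frac1{\varphi(d)}\ge
\prod_{\substack{p\le N\\ p\notin\mathcal P}}\Bigl(1-\frac1p\Bigr)
\sum_{n\le N^{1/4}}\frac1n\gg\sqrt{\frac L{\log R}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Add}]
Put $\nu(n)=4M/\varphi(M)$ when $n\equiv1[4]$ and $(n,M)=1$, and $\nu(n)=0$
otherwise. This function has period $4M$ and mean value~$1$, and
$M\le4^K\le L^2$. Our local model is
\[
S^\flat(\alpha)=\frac{B(N)}N\sum_{n\le N}\nu(n)e(n\alpha).
\]

\proofsubsection{Comparison with the model}
By Dirichlet's theorem, each $\alpha$ can be written as $a/q+\beta$ with
$(a,q)=1$, $q\le N/L^{10}$ and $q|\beta|\le L^{10}/N$. We claim that
\begin{equation}\label{compare}
S(\alpha;N)-S^\flat(\alpha)\ll\frac N{L^2}
+\one_{q\le L^{10}}\frac{N}{\varphi(q)\sqrt L}\bigl(L^{-1/4}+\one_{q\ge K}\bigr).
\end{equation}
When $q>L^{10}$, Lemma~\ref{Large} gives $S(\alpha;N)\ll N/L^2$. Otherwise we
evaluate $S(\alpha;N)$ by Lemma~\ref{Small}, with $A=3/2$ and $D=10$.

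Suppose first that $q\nmid4M$. Then $\|4M\alpha\|\ge1/(2q)$, and summing in each
class modulo~$4M$ gives $S^\flat(\alpha)\ll Mq\ll N/L^2$. Moreover, by the
evaluation of \eqref{gamma}, $\gamma(a/q)$ vanishes unless $q$ has a prime factor
$\ge K$. So \eqref{compare} holds.

Suppose now that $q|4M$, so that $q\le L^{10}$. The mean value of $\nu(n)e(na/q)$
over a period is $\theta\mu(q_*)/\varphi(q_*)=\gamma(a/q)$. Hence
$\sum_{n\le x}\nu(n)e(na/q)=\gamma(a/q)x+\Ocal(M)$. By partial summation,
$S^\flat(\alpha)$ differs from the main term of Lemma~\ref{Small} by
$\Ocal(L^{12})$, and \eqref{compare} holds again.

\proofsubsection{Integration}
The sum to be evaluated is
$\int_0^1S(\alpha;N)S_1(\alpha)S_2(\alpha)e(-N\alpha)\,d\alpha$, and we replace
$S$ by $S^\flat$ in this integral. By Parseval's formula, the first term of
\eqref{compare} costs $\Ocal(N^2L^{-5/2})$. For the second term, we group the
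points $\alpha$ according to the integer $j\ge1$ such that $2^{j-1}\le q<2^j$.
Such points lie in $\gM(2^j)$ and satisfy $1/\varphi(q)\ll2^{-j}\sqrt j$. By
Cauchy's inequality and Lemma~\ref{Energy}, the cost is
\[
\ll\frac{N^2}{L^{3/2}}\sum_{j\ge1}\frac j{2^j}\bigl(L^{-1/4}+\one_{2^j>K}\bigr)
\ll\frac{N^2\log K}{KL^{3/2}}.
\]
The integral containing $S^\flat$ equals
\[
\frac{B(N)}N\sum_{\substack{b_1\in\mathcal B_1,\ b_2\in\mathcal B_2\\ b_1+b_2<N}}
\nu(N-b_1-b_2).
\]
The congruence $N-b_1-b_2\equiv1[4]$ is automatic, and in particular
$b_1+b_2\ne N$. By \eqref{Landau}, replacing $B(N)/N$ by $C/\sqrt L$ costs
$\Ocal(N^2L^{-5/2}\sqrt{\log K})$, which is admissible. What remains is the main
term of the theorem.
\end{proof}

\end{document}
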